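# A Sharp Dimension Threshold for Gaussian Stochastic Process Emulation and Variable Selection with the Jointly Robust Prior

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Gaussian stochastic process (GaSP) with one range parameter per input is routinely used to emulate a deterministic computer model and to screen its inputs. We determine how many inputs this procedure can handle. Suppose an analytic model with a genuine interaction depends on a fixed number of its $p$ inputs and is run at $n$ random points. A product Matérn correlation with half-integer roughness $\alpha\ge 5/2$ is fitted by the marginal posterior mode under the jointly robust prior, with only a superpolynomially small neighborhood of the origin excluded. If $p\le n^{\alpha+3/2-\epsilon}$, the mode separates the influential from the inert inputs, and the emulator has $L^2$ error at most $n^{-\alpha-1/2}$ up to logarithms. If $p\ge n^{\alpha+3/2+\epsilon}$, the emulator is inconsistent. For the default $\alpha=5/2$, the threshold is $p=n^4$. A polynomial lower bound on the largest inverse range parameter removes the threshold and allows $\log p=n^{o(1)}$.

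## 1 Introduction

Computer models in uncertainty quantification often have many inputs and can be run only a few times. Emulation is then possible only because most inputs are inert, and the analyst rarely knows which ones.

The usual remedy is to fit a GaSP with a product correlation and to read a small inverse range parameter as the sign of an inert input (Welch et al., 1992; Linkletter et al., 2006). In machine learning this is called automatic relevance determination (Neal, 1996; see Cai, 2026, for a review). Gu (2018) introduced the jointly robust (JR) prior so that one marginal posterior mode could serve for both emulation and screening. That paper shows that the posterior stays positive when some inverse range parameters vanish, and gives numerical evidence that the mode finds the inert inputs. It does not prove that the mode does so, or say how many runs are needed. The customary advice is $n\approx10p$ (Loeppky et al., 2009).

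Existing theory addresses other settings. For noisy regression, GaSP priors with a variable selection or shrinkage layer adapt to sparsity (Yang and Tokdar, 2015; Castillo and Randrianarisoa, 2024), and can select variables consistently (Jiang and Tokdar, 2021). For deterministic outputs, Teckentrup (2020) gives rates in fixed dimension when the estimated parameters stay in a compact set, and Pramanick and Karvonen (2026) bound the estimated range of the Gaussian correlation for one input. The closest result is Theorem 5.3 of Karvonen and Oates (2023), which estimates one range parameter with the others fixed, for data that are constant along that input. Functions of few variables can also be recovered by purpose-built designs and algorithms (DeVore et al., 2011). We know of no guarantee for the ordinary emulator when $p>n$.

We show that this emulator, with no selection layer, succeeds far beyond $p=n$, and we find the exponent at which it stops. Put $s=\alpha+1/2$. A fit that uses the influential inputs has log likelihood about $sn\log n$. When all inverse range parameters are tiny, a regime called the flat limit (Barthelmé et al., 2023), the GaSP can instead imitate a linear regression on inert inputs. We prove that the best log likelihood such a spurious fit can reach is about $n\log(p/n)$. The two quantities are equal at $p=n^{s+1}$.

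Three ideas in the proofs are borrowed. The reduction to $n$ inputs in Section 4.1 adapts the sparsity argument of Wipf and Rao (2004). The construction in Section 4.2 is related to the successive encoder of Venkataramanan et al. (2014). The passage from restricted isometry to function approximation follows Rauhut and Ward (2016) and Jahn et al. (2023).

Section 2 gives the model, the theorems and some preliminary facts. Section 3 treats the mode away from the flat limit, Section 4 treats the flat limit, and Section 5 concludes.

## 2 Gaussian stochastic process model

### 2.1 Background

The design points $x_1,\dots,x_n$ are independent and uniform on $[-1,1]^p$, where $p$ may depend on $n$. The outputs are $y_i=f(x_i)$, and $z_l=(x_{1l},\dots,x_{nl})^T$ is the $l$th column of the design. Fix an integer $s\ge3$, put $\alpha=s-1/2$, and let
$$K(u)=\frac{|u|^\alpha\mathcal K_\alpha(|u|)}{2^{\alpha-1}\Gamma(\alpha)}$$
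be the Matérn correlation. The GaSP has a constant mean and correlation $\prod_lK(\beta_l(x_l-x_l'))$. We write $R$ for its correlation matrix, $R_J$ for the matrix built from the inputs in $J$ only, and $\|\cdot\|_\beta$ for its reproducing kernel Hilbert space (RKHS) norm on the cube.

Let $Q=\min_\mu(y-\mu1)^TR^{-1}(y-\mu1)$. After the mean and variance are integrated out under the prior $1/\sigma^2$, minus twice the log posterior under the JR prior is, up to a constant,
$$F(\beta)=\log|R|+\log(1^TR^{-1}1)+(n-1)\log Q-2a\log\sum_lC_l\beta_l+2b\sum_lC_l\beta_l .$$
Here $C_l=n^{-1/p}(\max_ix_{il}-\min_ix_{il})$, and $a\ge0$, $b>0$ are fixed. The case $a=b=0$, maximum marginal likelihood, is also allowed.

Put $\bar\beta=\max_l\beta_l$. For a floor $\tau_n\in(0,1]$, let $\hat\beta$ be any minimizer of $F$ over $\{\beta\in[0,\infty)^p:\bar\beta\ge\tau_n\}$. The emulator is the predictive mean $\hat f=\hat\mu+h$, where $\hat\mu$ attains the minimum in $Q$ and $h$ is the minimum norm interpolant of $y-\hat\mu1$. Thus $\|h\|_{\hat\beta}^2=Q$. The normalized inverse range parameters are $\hat P_l=C_l\hat\beta_l/\sum_iC_i\hat\beta_i$.

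**Assumption 1.** The function $f$ is fixed and depends on exactly the inputs in $S=\{1,\dots,k\}$, a set unknown to the analyst. It is analytic near $[-1,1]^k$, and it is not the sum of an additive function and a polynomial of degree less than $s$. Also $\mathcal L:=\log(np)=n^{o(1)}$.

For $\alpha=5/2$, the excluded analytic functions are those that are additive up to a quadratic.

The constants $c,C>0$ do not depend on $n$, $p$ or $\beta$. We write $U\lesssim V$ for $U\le CV$, and $U\lessapprox V$ for $U\le\mathcal L^CV$. The symbol $\preceq$ is the semidefinite order, $\circ$ is the Hadamard product, $|\cdot|$ is the Euclidean norm of a vector, and $\|\cdot\|_2$ is the $L^2$ norm under the uniform law. "With high probability" means with probability tending to one.

### 2.2 Main results

**Theorem 1** (Sharp threshold.) *Let Assumption 1 hold, let $\epsilon>0$, and let $\tau_n=\exp\{-(\log n)^A\}$ for any fixed $A>1$.*

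*(i) If $p\le n^{s+1-\epsilon}$, then with high probability*
$$\|\hat f-f\|_2\le\mathcal L^Cn^{-s},\qquad \mathcal L^{-C}\le\hat\beta_j\le\mathcal L^C\ \ (j\in S),\qquad \max_{l\notin S}\hat\beta_l\le n^{-1/100}. \tag{2.1}$$
*Moreover $\min_{j\in S}\hat P_j\ge\mathcal L^{-C}$ and $\sum_{l\notin S}\hat P_l\le n^{-c}$.*

*(ii) If $p\ge n^{s+1+\epsilon}$, then with high probability $\|\hat f-f\|_2\ge c$.*

**Theorem 2** (Removing the threshold.) *Let Assumption 1 hold, and let $\tau_n=n^{-\gamma}$ with $0<\gamma\le\gamma_0:=1/(30s)$. Then (2.1) holds with high probability, with no further restriction on $p$.*

Under (2.1), the inputs with $\hat\beta_l>n^{-1/200}$ are exactly the influential ones. The rate $n^{-s}$ is, up to logarithms, the best worst-case rate over the RKHS even when $S$ is known.

Besides standard concentration inequalities (Vershynin, 2018), the proofs use four published facts.

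- **(F1)** There is a uniformly bounded orthonormal basis $e_0=1,e_1,\dots$ for the uniform law on $[-1,1]$ with $\|h\|^2_{H^s}\asymp\sum_j(1+j)^{2s}\langle h,e_j\rangle^2$ (Shang and Cheng, 2013, Proposition 2.2).
- **(F2)** If $0\le\beta'\le\beta$, then $K(\beta u)/K(\beta'u)$ is a characteristic function. This is the self-decomposability of Student's distribution, the spectral law of $K$ (Halgreen, 1979).
- **(F3)** A nonnegative polynomial $q\not\equiv 0$ of degree four, evaluated at a log-concave vector, satisfies $\Pr(q\le u\,\mathrm Eq)\le Cu^{1/4}$ (Carbery and Wright, 2001).
- **(F4)** Consider $N\ge n$ orthonormal functions bounded by a constant, and let $m\log^4N\le cn$. With high probability, every combination $u$ of at most $m$ of them satisfies $\frac12\|u\|_2^2\le n^{-1}\sum_i|u(x_i)|^2\le\frac32\|u\|_2^2$ (Foucart and Rauhut, 2013, Theorem 12.31).

### 2.3 Properties of the correlation

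The first lemma concerns a single input. Its inequalities pass to product correlations by taking tensor products.

**Lemma 1** (One input.)

*(i) For $j<s$, $\sup|h^{(j)}|\lesssim\beta^j\|h\|_\beta$. Given $x_0$ and $g,\beta>0$, some $h$ equals $1$ at $x_0$, vanishes at distance $g$ or more from $x_0$, and has $\|h\|_\beta^2\lesssim\min(1,\beta g)^{-2\alpha}$.*

*(ii) If $\beta+1/\beta\lessapprox1$, then $\|\cdot\|_\beta$ and $\|\cdot\|_{H^s}$ agree up to factors $\lessapprox1$, and $|\langle h,u\rangle_\beta|\lessapprox\|h\|_{H^{s+1}}\|u\|_{H^{s-1/4}}$.*

*(iii) For $\beta\le1$, write $K(\beta(x-x'))=K(\beta x)K(\beta x')\{1+\Psi(x,x')\}$. Then $c\beta^2xx'\preceq\Psi\preceq C\beta^2xx'+\Psi'$, where $\Psi'\succeq0$ and $\Psi'(x,x)\lesssim\beta^4$.*

*(iv) For $\beta\le1$, $K(\beta(x-x'))\preceq(1+C\beta^2)\{1+C\beta^2\sum_{j\ge1}j^{-2s}e_j(x)e_j(x')\}$.*

*Proof.* The squared norm is a constant times the minimum of $\beta^{-2\alpha}\int(\beta^2+\omega^2)^s|\hat h|^2$ over extensions of $h$ to $\mathbb R$. This gives the equivalence in (ii), the bound $\|h^{(s)}\|_2\lesssim\beta^\alpha\|h\|_\beta$, and, by Cauchy–Schwarz, the first part of (i). For the second part, take a smooth bump of width $\min(g,1/\beta)$.

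The process is a continuous autoregression of order $s$. Hence (Parzen, 1961)
$$\|h\|_\beta^2=C\beta^{-2\alpha}\int_{-1}^1\{(\beta+\partial)^sh\}^2+v^TGv,\qquad v=(\beta^{-j}h^{(j)}(-1))_{j<s},$$
for a fixed matrix $G$. In the associated bilinear form, integrate the term containing $u^{(s)}$ by parts once. Since $H^{s-1/4}$ embeds in $C^{s-1}$, (ii) follows.

The kernel $K(\beta x)K(\beta x')\Psi(x,x')$ reproduces the subspace $\{h:h(0)=0\}$. By scaling, this subspace contains $xK(\beta x)$ with norm $\lesssim1/\beta$, which gives the lower bound in (iii). If $\phi$ is the feature map of the correlation, then $\Psi$ has feature map $\phi(x)/K(\beta x)-\phi(0)=x\phi'(0)+O(\beta^2)$, with $|\phi'(0)|\lesssim\beta$. This gives the upper bound.

For (iv), decompose $h=h(0)K(\beta\,\cdot)+h_\perp$ orthogonally. The derivative bounds give $\|h-h(0)\|^2_{H^s}\lesssim\beta^4h(0)^2+\beta^2\|h_\perp\|_\beta^2$. By (F1), the squared norm of $h$ for the kernel $1+C\beta^2\sum_{j\ge0}(1+j)^{-2s}e_j(x)e_j(x')$ is at most $(1+\beta^2)\|h\|_\beta^2$. This implies (iv). ∎

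Let $D_J$ be diagonal with entries $\prod_{l\in J}K(\beta_lx_{il})$. If $\beta_l\le1$ on $J$, these entries lie between $\exp(-C\sum_{l\in J}\beta_l^2)$ and $1$, and (iii) gives
$$R_J=D_J\Big\{\mathop{\circ}_{l\in J}(11^T+\Psi_l)\Big\}D_J\succeq D_J\Big\{\mathop{\circ}_{l\in J}(11^T+c\beta_l^2z_lz_l^T)\Big\}D_J. \tag{2.2}$$

**Lemma 2** (Monotonicity.) *In each $\beta_l$, $\log|R|$ is nondecreasing, and $\log|R+tI|-\log|R|$ is nonincreasing for every $t>0$.*

*Proof.* By (F2), increasing $\beta_l$ replaces $R$ by an average of matrices $URU^*$ with $U$ diagonal and unitary. Both $-\log\lambda$ and $\log(1+t/\lambda)$ are convex, so their traces are convex and unitarily invariant functions of $R$. ∎

By Assumption 1 and Taylor's theorem, $\partial^\nu f\not\equiv0$ for some multi-index $\nu$ of order $s$ that involves at least two inputs. Fix such a $\nu$. Its entries are less than $s$, so Lemma 1(i) gives
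$$\sup|\partial^\nu h|\lesssim\bar\beta^{\,s}\|h\|_\beta. \tag{2.3}$$

**Lemma 3** (Flat functions do not fit.) *For $x$ uniform on the cube, every $u$ with continuous $\partial^\nu u$, and every $\rho>0$,*
$$\Pr(|f(x)-u(x)|\le\rho)\lesssim(\rho+\sup|\partial^\nu u|)^c .$$
*In particular, there is $c_f>0$ such that $\sup|\partial^\nu u|\le c_f$ implies $\|f-u\|_2\ge c_f$.*

*Proof.* Draw $\nu_l+1$ independent uniform nodes in each coordinate and form their product grid. Let $\Delta u$ be the tensor divided difference on this grid, multiplied by the Vandermonde determinants of the nodes. It is a combination of the grid values with bounded coefficients, and $|\Delta u|\lesssim\sup|\partial^\nu u|$.

Suppose $\{|f-u|\le\rho\}$ has measure $\mu$. By Jensen's inequality, applied once per coordinate, this set contains the whole grid with probability at least $\mu^{\prod(\nu_l+1)}$. On that event $|\Delta f|\lesssim\rho+\sup|\partial^\nu u|$. Finally, $\Delta f$ is a fixed nonzero analytic function of the nodes, so it satisfies the sublevel bound $\Pr(|\Delta f|\le t)\lesssim t^c$. ∎

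### 2.4 Properties of the design

Order the parameters as $\beta_{(1)}\ge\beta_{(2)}\ge\cdots$. Put $d_1=\lceil\sqrt{2n}\rceil$ and $T_*=\max_{d\ge2d_1}d\beta_{(d)}^2$, with $T_*=0$ if $p<2d_1$. Let $\beta^\circ$ equal $1$ on $S$ and $0$ elsewhere, and let $R^\circ$ be its correlation matrix.

**Lemma 4** (Determinants and norms.) *With high probability, the following hold for all $\beta$.*

*(i) $|R|\ge e^{-Cn}\min(1,\bar\beta/n)^{2\alpha(n-1)}$.*

*(ii) $|R+tI|\le e^{Cn}|R|$ for $t=\min(1,T_*)^2$.*

*(iii) For all $w_l\ge0$, $\|\sum_lw_lz_lz_l^T\|\lesssim n\max_lw_l+\mathcal L\sum_lw_l$. The same holds with $z_l\circ z_l-\frac13 1$ in place of $z_l$.*

*(iv) The eigenvalues of $R^\circ$ satisfy $\lambda_j\lessapprox nj^{-2s}$.*

*Proof.* (i) Let $l$ attain $\bar\beta$, and put $g_i=\min_{i'<i}|x_{il}-x_{i'l}|$. Multiply the bump of Lemma 1(i) by the correlation with $x_i$ in the other coordinates. The resulting function shows that
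$$\text{the conditional variance at }x_i\text{ given the earlier points is }\gtrsim\min(1,\bar\beta g_i)^{2\alpha}. \tag{2.4}$$
The determinant is the product of these variances, and $\min(1,\bar\beta g_i)\ge\min(1,\bar\beta/n)\min(1,ng_i)$. For a fixed column, given the past, $\Pr(ng_i\le u)\le u$, so $\mathrm E\min(1,ng_i)^{-1/2}\le2$. Hence $\prod_{i\ge2}\min(1,ng_i)\ge e^{-4n}$ except with probability $e^{-n}$. Take a union bound over the columns.

(ii) For disjoint sets $J,J'$ of size $d_1$, let $W$ be the Gram matrix of the vectors $x_{i,J}\otimes x_{i,J'}$, which have covariance $I/9$ in dimension $d_1^2\ge2n$. The squared distance of each from the span of the earlier ones is a quartic with conditional mean at least $n/9$. By (F3), its ratio to $n$ has a bounded conditional moment of order $-1/8$. So $|W|\ge(cn)^n$ except with probability $e^{-n}$, and a union bound covers all $J,J'$.

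Let $d$ attain $T_*$. By Lemma 2 we may lower the $d$ largest parameters to a common value $\beta_0$ with $d\beta_0^2=\sqrt t$, and the others to zero. Let $M\preceq R$ be the second-order term on the right of (2.2). Then $\operatorname{tr}M\lesssim nt$. The $d$ inputs contain $\gtrsim d^2/n$ pairs of blocks $J,J'$, no two of which share a pair of inputs. Minkowski's determinant inequality therefore gives $|M|^{1/n}\gtrsim t$. Thus $|R+tI|/|R|\le|M+tI|/|M|\le e^{Cn}$.

(iii) The norm bound for sub-Gaussian matrices and a union bound give $\|\sum_{l\in J}z_lz_l^T\|\lesssim n+\mathcal L|J|$ for all $J$. Integrate over the level sets of $w$. The second claim is proved in the same way.

(iv) By (F1), the correlation is dominated by a constant times $\sum_jw_je_j(x)e_j(x')$, where the $e_j$ are bounded tensor products and $w_j=\prod_{l\in S}(1+j_l)^{-2s}$. Removing the $m\le n$ largest weights leaves a matrix of trace $\lessapprox nm^{1-2s}$. Hence $\lambda_{2m}\lessapprox nm^{-2s}$. ∎

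With high probability, every column also has range at least $1$ and gaps at least $(np)^{-3}$, and $Q\ge(\max y_i-\min y_i)^2/4\gtrsim1$. We work on these events from now on. Note that $|\hat\mu|\le|y_1|+\sqrt Q\lesssim\sqrt Q$.

At $\beta^\circ$, both $Q$ and $1^TR^{-1}1$ are bounded, so (iv) gives $F(\beta^\circ)\le n\log(\mathcal L^Cn^{-2\alpha})$. For every $\beta$ we have $1^TR^{-1}1\ge1$, and the prior term of $F$ is bounded below. By (i), the set $\{F\le F(\beta^\circ)\}$ is bounded, so $\hat\beta$ exists. At $\hat\beta$, (i) and (ii) give
$$|R|\,Q^{n-1}\le(\mathcal L^Cn^{-2\alpha})^n,\qquad Q\bar\beta^{2\alpha}\lessapprox1,\qquad\bar\beta\lessapprox1,\qquad T_*\lessapprox n^{-\alpha}. \tag{2.5}$$

## 3 Variable selection and emulation away from the flat limit

Define $g(w)=\min(w^{1/(2s)},n^{2s-1}w)$. The proof below shows that an inert input adds at least about $n\,g(\beta_l^2)$ to the log determinant.

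**Proposition 1.** *Suppose $\tau_n\le n^{-c}$. With high probability, if $\max_l\hat\beta_l\ge n^{-\gamma_0}$, then (2.1) holds and*
$$\sum_{l\notin S}g(\hat\beta_l^2)\le n^{-1/(100s)}. \tag{3.1}$$

*Proof.* Write $\beta=\hat\beta$. By (2.5), $Q\le n^{1/10}$.

*Step 1: a preliminary rate.* Let $H$ consist of $S$ and the $2d_1$ inputs with the largest parameters. Then $\sum_{l\notin H}\beta_l^2\lesssim\mathcal LT_*\lessapprox n^{-5/2}$. We can write $h=\operatorname{Re}\langle w,\phi_\beta\rangle$ with $|w|^2=Q$, where $\phi_\beta(x)=\exp(\mathrm i\sum_l\beta_l\omega_lx_l)$ lies in $L^2$ of the product spectral law. That law has finite variance, so $|\phi_\beta(x)-\phi_{\beta'}(x)|\lesssim|\beta-\beta'|$.

Set the parameters outside $H$ to zero, and round the others and $\hat\mu$ to multiples of $n^{-2}$. With $w$ unchanged, this alters $\hat f$ by at most $1/n$ uniformly. There are $\exp\{O(\sqrt n\mathcal L)\}$ rounded choices. For each, the functions $\min(1,|f-\mu-\operatorname{Re}\langle w,\phi\rangle|)$ with $|w|\le n^{1/20}$ have Rademacher complexity $O(n^{-9/20})$.

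Since $\hat f$ interpolates, the bounded differences inequality and a union bound give $\int\min(1,|\hat f-f|)\le n^{-1/5}$. As $\sup|\hat f-f|^2\lesssim Q$, we obtain $\|\hat f-f\|_2\lesssim n^{-1/20}$.

*Step 2: the influential inputs.* By Step 1, Lemma 3 and (2.3), $Q\bar\beta^{2s}\gtrsim1$. Since $2s=2\alpha+1$, (2.5) now gives $1/\bar\beta\lessapprox1$ and $Q\lessapprox1$. For $j\in S$, $f$ has positive distance from the functions that do not depend on $x_j$, while $|\partial_j\hat f|\lesssim\sqrt Q\beta_j$. Hence $1/\beta_j\lessapprox1$.

*Step 3: inert inputs barely reduce $Q$.* Fix the inert coordinates at a value for which the resulting section $h_0$ of $h$ satisfies $\|h_0-f_0\|_2\lesssim n^{-1/20}$, where $f_0=f-\hat\mu$. Taking a section does not increase the norm, so
$$Q\ge\|h_0\|^2_{\beta_S}\ge\|f_0\|_{\beta_S}^2+2\langle f_0,h_0-f_0\rangle_{\beta_S}.$$
The tensor $H^s$ norm of $h_0-f_0$ is $\lessapprox1$. By interpolation, its tensor $H^{s-1/4}$ norm is $\lessapprox n^{-1/(80s)}$, and by Lemma 1(ii) so is the inner product.

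The point $(\beta_S,0)$ is feasible by Step 2. Its value of $Q$ is at most $\|f_0\|^2_{\beta_S}$, and $1^TR_S^{-1}1\lessapprox1$. Moving to it increases the prior term by $O(\mathcal L)$ at most. Optimality of $\beta$ therefore implies
$$\log|R|-\log|R_S|\lessapprox n^{1-1/(80s)}. \tag{3.2}$$

*Step 4: inert inputs increase the determinant.* Suppose (3.1) fails. By Lemma 2, we can shrink the inert parameters until (3.1) is an equality while preserving (3.2). The definition of $g$ then gives $T:=\sum_{l\notin S}\beta_l^2\le n^{-1/50}$. By (2.2),
$$\log|R|\ge\log\Big|R_S+c\sum_{l\notin S}\beta_l^2R_S\circ z_lz_l^T\Big|-CnT .$$

Let $P$ project onto the $\lceil n/2\rceil$ lowest eigenvectors of $R^\circ$. Lemmas 1(ii) and 4(iv) give $PR_SP\preceq\mathcal L^Cn^{1-2s}P$, and hence $R_S^{-1}\succeq\mathcal L^{-C}n^{2s-1}P$. Periodic $H^s$ functions of $x_1$ lie in the RKHS, so also
$$R_S\succeq\mathcal L^{-C}\sum_{j=1}^nj^{-2s}\varphi_j\varphi_j^*,\qquad\varphi_j=(e^{\mathrm i\pi jx_{i1}})_{i\le n}.$$
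Put $v_{lj}=z_l\circ\varphi_j$, $a_{lj}=\min\{1,\beta_l^2(n/j)^{2s}\}$ and $M=n^{-1}\sum_{l\notin S}\sum_{j\le n}a_{lj}v_{lj}v_{lj}^*$. Then
$$\log|R|-\log|R_S|\ge\log|I+\mathcal L^{-C}PMP|-CnT. \tag{3.3}$$

We have $\sum_{l,j}a_{lj}\asymp n\sum_lg(\beta_l^2)=n^{1-1/(100s)}$. Since $0\le a_{lj}\le1$, the array $(a_{lj})$ is a convex combination of indicators of sets of at most that order of size. Applying (F4) to the functions $\sqrt3x_le^{\mathrm i\pi jx_1}$ gives $\|M\|\lesssim1$.

The projection $P$ is independent of the inert columns, so the Hanson–Wright inequality gives $|Pv_{lj}|^2\gtrsim n$ for all $l\notin S$ and $j\le n$. The right side of (3.3) is thus at least
$$\mathcal L^{-C}\operatorname{tr}(PM)-CnT\ge\mathcal L^{-C'}n^{1-1/(100s)}.$$
This contradicts (3.2). So (3.1) holds, and with it $T\le n^{-1/50}$ and the last bound in (2.1).

*Step 5: the final rate.* Expand $u=\hat f-f=\sum_ju_je_j$ in the tensor basis from (F1). By Lemma 1(ii) and (iv), $\sum_ju_j^2/w_j\lessapprox1$, where
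$$w_j=\prod_{l\in S}(1+j_l)^{-2s}\prod_{l\notin S,\ j_l>0}C\beta_l^2j_l^{-2s}.$$
On $[0,1]$ we have $g(ww')\le g(w)g(w')$ and $\sum_{i\ge1}g(wi^{-2s})\lesssim g(w)\log n$. Together with (3.1), these give $\sum_jg(w_j)\lessapprox1$. So for $w\ge n^{-2s}$, the number of weights above $w$ is $\lessapprox w^{-1/(2s)}$, and the sum of the others is $\lessapprox w^{1-1/(2s)}$.

Take $m=\lfloor n/\mathcal L^5\rfloor$. The weights outside the $m$ largest have sum $\lessapprox n^{1-2s}$. By Cauchy–Schwarz, the coefficients of $u$ outside its $m$ largest have $\ell^1$ norm $\lessapprox n^{1/2-s}$.

Let $u'$ retain the terms that involve at most $r_0$ inert inputs and have all $j_l\le n^2$. For a large constant $r_0$, Cauchy–Schwarz gives
$$\sup|u-u'|^2\lessapprox(CT)^{r_0}+n^{2-4s}\lessapprox n^{-2s}.$$
The retained basis functions are uniformly bounded and number $e^{O(\mathcal L)}$, so (F4) applies to any $2m$ of them. Sort the coefficients of $u'$ by size into blocks of length $m$. The $\ell^2$ norms of the blocks after the second sum to at most $m^{-1/2}$ times the $\ell^1$ norm outside the first. Applying (F4) to the first two blocks together, and to each later block separately, gives
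$$\|u'\|_2\lessapprox\max_i|u'(x_i)|+m^{-1/2}n^{1/2-s}.$$
Since $u(x_i)=0$, we conclude that $\|u\|_2\lessapprox n^{-s}$. ∎

Theorem 2 is immediate from Proposition 1.

## 4 The marginal likelihood near the flat limit

### 4.1 An upper bound

Write $\mathrm N(y;V)$ for the centered Gaussian density with covariance $V$.

**Proposition 2** (Spurious fits are limited.) *Let $p\le n^{s+1}$, and let $\tau_n$ be as in Theorem 1. With high probability, every $\beta$ that has $\tau_n\le\bar\beta<n^{-\gamma_0}$ and satisfies the last three bounds of (2.5) obeys*
$$\{|R|^{1/n}Q/n\}^{-1/2}\lessapprox\max(1,p/n).$$

*Proof.* Put $\Lambda=(\log n)^{A+1}$ and $\sigma^2=Q/n$. Let $H$ consist of $S$ and the $\lfloor n/\Lambda\rfloor$ inputs with the largest parameters, and let $J$ be its complement. Then $n\max_{l\in J}\beta_l^2\lessapprox T_*$ and $\sum_{l\in J}\beta_l^2\lessapprox T_*$.

*Step 1: the inputs in $J$ act linearly.* Put $B=\sum_J\beta_l^2z_lz_l^T$ and $\Psi=\sum_J\Psi_l$. Lemma 4(iii) gives $\|B\|\lessapprox T_*$. Lemma 1(iii) gives $\Psi\preceq CB+\Psi'$ with $\operatorname{tr}\Psi'\lesssim n\sum_J\beta_l^4\lessapprox T_*^2$.

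The matrix $M=\circ_{l\in J}(11^T+\Psi_l)$ is dominated by $\sum_{r\ge0}\Psi^{\circ r}/r!$, and $\|\Psi^{\circ r}\|\le(\max_i\Psi_{ii})^{r-1}\|\Psi\|$ for $r\ge1$. Therefore
$$11^T+cB\preceq M\preceq11^T+CB+\mathcal L^CT_*^2I .$$

Next, $\log K(u)=-a_2u^2+O(u^4)$ for some $a_2>0$. The second part of Lemma 4(iii) then shows that $D_J=d\{I+\operatorname{diag}(\xi)\}$ with $d\asymp1$ and $|\xi|^2\lessapprox T_*^2$. The matrix $\operatorname{diag}(\xi)M\operatorname{diag}(\xi)$ has trace $\lesssim|\xi|^2$. So for $t=\mathcal L^CT_*^2+e^{-\Lambda}$, the matrices $R_J+tI$ and $11^T+B+tI$ dominate each other up to constants. Taking Hadamard products with $R_H$, the same holds for
$$R+tI\quad\text{and}\quad R_H+\sum_{l\in J}\beta_l^2A_l+tI,\qquad A_l=R_H\circ z_lz_l^T.$$

The bound (2.4), applied with each point taken last, gives $\operatorname{tr}R^{-1}\le e^\Lambda$. With Lemma 4(ii), this implies $|R+tI|\le\mathcal L^{Cn}|R|$. Define
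$$V=\Sigma+\sum_{l\in J}w_lA_l+\vartheta I,\qquad\Sigma=\sigma^2(11^T+R_H),\quad w_l=\sigma^2\beta_l^2,\quad\vartheta=\sigma^2t. \tag{4.1}$$
Then $y^TV^{-1}y\lesssim(\hat\mu^2+Q)/\sigma^2\lesssim n$ and $|V|\le\mathcal L^{Cn}|\sigma^2R|$. It suffices to prove that
$$\mathrm N(y;V)\le\{\mathcal L^C\max(1,p/n)\}^n. \tag{4.2}$$

*Step 2: at most $n$ of these inputs are needed.* Put $r=V^{-1}y$. Minimize $\sum w_l'\operatorname{tr}(V^{-1}A_l)$ over $w'\ge0$, subject to the $n$ equations $\sum w_l'A_lr=\sum w_lA_lr$. Some solution has at most $n$ nonzero entries. The resulting matrix $V'$ satisfies $V'r=y$, so its quadratic form in $y$ is unchanged. By concavity,
$$\log|V'|\le\log|V|+\operatorname{tr}\{V^{-1}(V'-V)\}\le\log|V|.$$
Thus we may replace $w$ by $w'$. The minimized sum is at most $n$, so $w'_l\le n\|V\|/|z_l|^2\le e^\Lambda$. Also $\sigma^2$ and $\vartheta$ lie in $[e^{-2\Lambda},e^\Lambda]$.

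Round $\sigma^2$, $\vartheta$ and the nonzero weights up to powers of two that are at least $e^{-3\Lambda}$. Round $\beta_H$ down to multiples of $e^{-5\Lambda}$. This changes $V$ by a bounded factor in the semidefinite order, and hence changes the density by a factor $e^{O(n)}$.

There are $e^{O(n)}$ rounded choices of $(H,\beta_H,\sigma,\vartheta)$, and at most $\{C\Lambda\max(1,p/n)\}^n$ choices of $w$. Since $Q\bar\beta^{2s}\lessapprox\bar\beta$, we need only consider those with $n\sigma^2\bar\beta^{2s}\le n^{-\gamma_0/2}$.

*Step 3: the inputs in $H$ alone cannot fit.* We claim that, with high probability, for all these choices,
$$\mathrm N(y;\Sigma+\operatorname{diag}v)\le\mathcal L^{Cn}\quad\text{for all }v\in[e^{-2\Lambda},e^{3\Lambda}]^n. \tag{4.3}$$
Rounding $v$ up to powers of two costs a factor $2^{n/2}$ and leaves $\mathcal L^{Cn}$ choices in all. Fix one. If the quadratic form exceeds $3n\Lambda$, the density is at most one, so assume it does not.

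Factor the density into successive predictive densities, with mean functions $m_i$ and standard deviations $s_i$. The squared norm of $m_i$, in the RKHS of the kernel underlying $\Sigma$, is at most the quadratic form. By (2.3),
$$\sup|\partial^\nu m_i|\le\zeta:=C\sqrt{n\Lambda}\,\sigma\bar\beta^{\,s}\le n^{-\gamma_0/5}.$$
By (2.4), $s_i\ge\zeta n^{-C}\ge\zeta^{C'}$ for some $C'\ge1$. So the $i$th factor is at most
$$U_i=\min\{|f(x_i)-m_i(x_i)|^{-1},\zeta^{-C'}\}\,\mathbf 1\{\sup|\partial^\nu m_i|\le\zeta\}.$$
The function $m_i$ depends only on earlier runs. Lemma 3 therefore gives $\Pr(U_i>u\mid\text{past})\lesssim u^{-c/C'}$ for $u\ge1$. Hence $\mathrm E\prod_iU_i^q\le C^n$ for a small constant $q>0$. Markov's inequality and a union bound prove (4.3).

*Step 4: integrating out the linear inputs.* Fix the rounded parameters. The event (4.3) for these parameters depends only on the columns in $H$, and so does $y$. Condition on those columns, and suppose the event holds. With independent $G_0\sim N(0,\Sigma)$ and $G_l\sim N(0,R_H)$,
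$$\mathrm N(y;V)=\mathrm E_G\prod_i\mathrm N\Big(y_i-G_{0i}-\sum_{l\in J}\sqrt{w_l}\,G_{li}x_{il};\ \vartheta\Big).$$

The expectation over the columns in $J$ factors over $i$. The $i$th factor is the density, at $y_i-G_{0i}$, of a sum of independent centered uniform variables and a Gaussian. Put $v_i=4(\vartheta+\sum_lw_lG_{li}^2)$. This density is symmetric and log-concave with variance $\asymp v_i$, so it is at most $C/\sqrt{v_i}$. By unimodality and Hoeffding's inequality, its value at $u$ is also at most $(2/|u|)e^{-u^2/(2v_i)}$. It is therefore at most $C\,\mathrm N(u;v_i)$.

Integrating over $G_0$ bounds the conditional expectation of $\mathrm N(y;V)$ by $C^n\mathrm E\,\mathrm N(y;\Sigma+\operatorname{diag}v)$. All $v_i$ are at most $e^{3\Lambda}$ except with probability $2n^2\exp(-e^\Lambda/2)$, and the density never exceeds $e^{n\Lambda}$. By (4.3), the conditional expectation is at most $\mathcal L^{Cn}$. Markov's inequality and a union bound over the choices in Step 2 give (4.2). ∎

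### 4.2 A matching lower bound

**Proposition 3** (Spurious fits exist.) *Let $\kappa,\eta>0$ and $p\ge n^{1+\kappa}$. With high probability, some $\beta$ supported on the inert inputs has $\bar\beta\ge n^{-C}$ and $F(\beta)\le(1-2\kappa+\eta)n\log n$.*

*Proof.* Condition on the influential columns, so that $y$ is fixed and $|y|\lesssim\sqrt n$. Set aside $2n$ inert columns, and form $n$ further batches of $\lfloor n^\kappa/2\rfloor$ inert columns. Let $\varepsilon=1/J$ for a large integer $J$, and define $\lambda$ by $\frac32\lambda^2=(\kappa-2\varepsilon)\log n$.

*Step 1: selecting columns with a prescribed mean.* For $|\theta|_\infty\le1/3$, let $\pi_\theta$ have density $\prod_i(1+3\theta_iz_i)$ with respect to the uniform law on $[-1,1]^n$. Its coordinates are independent, with means $\theta_i$ and variances at most $1/3$. Call $z$ *typical* if this density is at most $n^{\kappa-\varepsilon}$ at $z$.

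We use two kinds of $\theta$. For the first, $|\theta|\le1/3$, and the log density is at most $3\theta^Tz$. For the second, $|\theta|\le\lambda$ and $|\theta|_\infty=o(1)$, and the log density is a sum of independent terms with means $(3/2+o(1))\theta_i^2$ and ranges $O(|\theta_i|)$. In both cases, Hoeffding's inequality shows that a draw is atypical with probability at most $n^{-\delta}$, for some $\delta\in(0,1/2)$.

Rejection sampling in a fresh batch produces a column with law $\pi_\theta(\cdot\mid\text{typical})$, except with probability $\exp(-cn^\varepsilon)$. On an enlarged probability space we can thus make up to $n$ successive draws from laws $\pi_\theta$, with $\theta$ depending on the past, so that every typical draw is a column of the design.

*Step 2: one round.* Let $P$ be a projection of rank $D\ge\varepsilon n$, and let $r$ lie in its range with $|r|\le\rho$. Make $m\asymp n/\log n$ draws with $\theta=\lambda'r/\rho$, and replace $r$ by
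$$r'=r-\frac{\gamma\rho}{m\lambda'}P\sum_{\text{typical}}z=(1-\gamma)r-\frac{\gamma\rho}{m\lambda'}P(\xi-\zeta). \tag{4.4}$$
Here $\xi$ is the sum of $z-\theta$ over all draws, $\zeta$ is the sum of the atypical draws, and $(\gamma,\lambda',m)$ are specified below.

The Hanson–Wright and Hoeffding inequalities give, with probability $1-O(1/n)$,
$$|P\xi|^2\le(1+o(1))mD/3,\qquad|P\xi|_\infty+|r^T\xi|/\rho\le\sqrt m\log n .$$
With the same probability, at most $2mn^{-\delta}$ draws are atypical and the matrix of draws has norm $\lessapprox\sqrt n$. The term containing $\zeta$ in (4.4) then has norm $\lessapprox\rho n^{-\delta/2}$.

*Step 3: one stage.* Begin with a round that has $\gamma=1$, $\lambda'=1/3$ and $m=\lceil n/\log n\rceil$. After $\rho$ is multiplied by $\log n$, the new residual satisfies
$$|r|\le\rho,\qquad|r|_\infty\le\rho n^{-\delta/4}. \tag{4.5}$$
This permits rounds with $\gamma=\varepsilon$, $\lambda'=\lambda$ and $m=\lceil\varepsilon D/(3\lambda^2)\rceil$. Each such round gives
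$$|r'|^2\le\{(1-\varepsilon)^2+\varepsilon+o(1)\}\rho^2,\qquad|r'|_\infty\le(1-\varepsilon+o(1))\rho n^{-\delta/4}.$$
So (4.5) persists with $\rho^2$ multiplied by $1-\varepsilon+2\varepsilon^2$. Continue for as long as the stage uses at most $\varepsilon n$ draws, which takes $O(\log n)$ rounds. The whole stage multiplies $\rho$ by at most
$$n^{-\kappa'\varepsilon n/D+o(1)},\qquad\kappa'=(1-2\varepsilon)(\kappa-2\varepsilon).$$

*Step 4: successive stages.* Start from $r_1=y$ and $P_1=I$. For $j<J$, run a stage from $r_j$ with projection $P_j$, and let $Z_j$ be the matrix of the $(\varepsilon-o(1))n$ design columns it selects. If $|r_j|\le\rho_j$, the stage ends at $r_j-P_jZ_ja_j$, where $|a_j|\lessapprox\rho_j/\sqrt n$.

Let $P_{j+1}$ project onto the eigenvectors of $\sum_{i\le j}Z_iZ_i^T$ with eigenvalues at most $n^{1-\varepsilon}$, and set $r_{j+1}=P_{j+1}(r_j-P_jZ_ja_j)$.

By Hanson–Wright, every column of a fresh batch has distance $\gtrsim\sqrt n$ from the span of the columns selected before it. So the Gram matrix of the selected columns, divided by $n$, has determinant at least $e^{-Cn}$ and trace at most $n$. Only $O(n/\log n)$ of its eigenvalues can lie below $n^{-\varepsilon}$. Hence $P_j$ has rank $\{(J-j+1)\varepsilon+o(1)\}n$, and we may take
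$$\rho_j^2=n^{1-2t_j+o(1)},\qquad t_1=0,\qquad t_{j+1}=t_j+\frac{\kappa'}{J-j+1}.$$

Moreover,
$$r_j-r_{j+1}=Z_ja_j-(I-P_j)Z_ja_j+(I-P_{j+1})(r_j-P_jZ_ja_j).$$
Since $\|Z_j\|\lessapprox\sqrt n$ by Lemma 4(iii), this is a combination of the columns of $Z_1,\dots,Z_j$ whose coefficient vector has squared norm $\lessapprox\rho_j^2n^{\varepsilon-1}$.

Let $Z_J$ be the matrix of reserved columns. With high probability the eigenvalues of $Z_JZ_J^T$ are all of order $n$ (Bai and Yin, 1993). Define
$$V=n^{-2}\sum_{j=1}^J\rho_j^2Z_jZ_j^T=:\sum_lw_lz_lz_l^T .$$
The decomposition $y=\sum_{j<J}(r_j-r_{j+1})+r_J$ shows that $y^TV^{-1}y\lessapprox n^{1+\varepsilon}$. Also $\lambda_i(V)\lessapprox\rho_j^2/n$ for $i>(j-1)\varepsilon n$, and
$$\varepsilon\sum_{j=1}^Jt_j=\frac{\kappa'}J\sum_{j=1}^{J-1}\frac{J-j}{J-j+1}\longrightarrow\kappa\qquad(J\to\infty).$$
For large $J$ we obtain
$$\log|V|+(n-1)\log(y^TV^{-1}y)\le(1-2\kappa+\eta/2)n\log n. \tag{4.6}$$

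*Step 5: realizing $V$ by a GaSP.* Take $\beta_l^2=n^{-C_1}w_l$ with $C_1$ large. Let the columns of $W$ be an orthonormal basis of $1^\perp$. Since $\lambda_{\min}(V)\ge n^{-C}$, Taylor expansion shows that $W^TRW$ is within a factor two of $2a_2n^{-C_1}W^TVW$.

The likelihood part of $F$ equals
$$\log n+\log|W^TRW|+(n-1)\log\{y^TW(W^TRW)^{-1}W^Ty\},$$
which is unchanged when $W^TRW$ is rescaled. Now $|W^TVW|\le|V|/\lambda_{\min}(V)$, and compressing $V$ to $1^\perp$ cannot increase the quadratic form. The prior term is $O(\log n)$. So $F(\beta)$ exceeds the left side of (4.6) by at most $O(n)$. ∎

### 4.3 Proof of Theorem 1

(i) Suppose $\max_l\hat\beta_l<n^{-\gamma_0}$. By (2.5) and the choice of $\tau_n$, $\log Q\lessapprox1$, so $|R|^{1/n}Q/n\lessapprox n^{-2s}$. Proposition 2 then gives $n^s\lessapprox\max(1,p/n)$, which is false for large $n$. Thus Proposition 1 applies and yields (2.1).

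Split the inert inputs according to whether $\hat\beta_l\ge n^{-s}$. By (3.1) and Cauchy–Schwarz,
$$\sum_{l\notin S}\hat\beta_l\le n^{-1/100}+(p\,n^{1-2s})^{1/2}\le2n^{-1/100}.$$
The $C_l$ are within a factor two of each other, so the bounds on $\hat P_l$ follow.

(ii) Apply Proposition 3 with $\kappa=s+\epsilon$ and $\eta=\epsilon/2$. The point it provides is feasible, because $\tau_n$ is smaller than every power of $n$. By Lemma 4(i), at $\hat\beta$,
$$Q\min(1,\bar\beta/n)^{2\alpha}\le n^{-2\alpha-\epsilon}.$$
Since $Q\gtrsim1$, it follows that $\bar\beta\to0$ and $Q\bar\beta^{2s}\to0$. By (2.3), $\sup|\partial^\nu\hat f|\to0$, and Lemma 3 gives $\|\hat f-f\|_2\ge c_f$. ∎

## 5 Concluding remarks

The marginal posterior mode identifies the influential inputs of a sparse computer model once $n\ge p^{1/(s+1)+\epsilon}$, far fewer runs than there are inputs. Below this exponent, the likelihood prefers a regression on inert inputs, and no fixed choice of $a$ and $b$ prevents it. Robust estimation, in the sense of Gu et al. (2018), requires that $\hat R\ne11^T$. Theorem 2 shows what a quantitative version of that requirement achieves: keeping a single inverse range parameter above $n^{-\gamma}$ allows superpolynomially many inputs.

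The results concern the global mode under an independent uniform design, and the constants have not been optimized. Part (ii) of Theorem 1 is a failure of emulation, and it does not describe the ranking of the $\hat P_l$ above the threshold. Latin hypercube designs, additive models, the behavior at $p\asymp n^{s+1}$, and removal of the floor in Theorem 1 remain open.
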